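\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\s}{\mathfrak s}
\newcommand{\mon}{\mathfrak C}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\WD}{\operatorname{WDmId}}
\newcommand{\unif}{\mu_{\mathrm{unif}}}
\newcommand{\rich}{\preceq^{\otimes}}
\newcommand{\free}{\preceq^{*}}
\newcommand{\discussion}{\subsubsection*}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
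\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{The Successor of a Frame with a Weak Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jarden and Shelah proved that, under weak diamond assumptions, a
semi-good $\lambda$-frame with conjugation and with few models in
$\lambda^{+2}$ induces a good $\lambda^+$-frame. We give a short proof of
this theorem, including the non-structure result which the original
proof quotes. The main change is that the triples we use need to have a
unique amalgamation with only one prescribed model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Classification theory looks for properties whose presence gives a
structure theory and whose absence gives many models. For abstract
elementary classes (a.e.c.s), the role of superstability is played by
Shelah's good $\lambda$-frames \cite{sh600}. A frame speaks about models
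of one cardinality, so the basic problem is to pass from $\lambda$ to
$\lambda^+$. Jarden and Shelah \cite[Theorem 11.1]{js} did this for
semi-good frames, in which a model of cardinality $\lambda$ may carry
$\lambda^+$ basic types. We reprove their theorem, with the same
hypotheses and the same successor frame, as Theorem \ref{main}.

The known proof begins by getting uniqueness triples from a general coding
theorem of \cite{sh838}. We exchange two quantifiers. Instead of one
triple which has a unique non-forking amalgamation with every model, we
ask that for every model there be such a triple. The failure of this
weaker property is witnessed by a single model, and so it gives many
models by a direct argument (Section \ref{sec:uq}). The property still
suffices for a non-forking amalgamation of models (Section \ref{sec:nf}).
Section \ref{sec:comp} says what else has been simplified and which ideas
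come from earlier work.

\subsection{The background}
The reader should know the definitions of an a.e.c.\ and of (Galois)
types, and the basic facts on clubs and elementary submodels. As usual,
the LST number bounds the size of the vocabulary. No result of \cite{js}
is used. We quote the set theoretic Fact \ref{wd} and the following.

\begin{fact}[{\cite[1.23]{sh600}}]\label{up}
Let $\mathfrak k$ be an a.e.c.\ in $\mu$: its models have cardinality
$\mu$, and it satisfies the a.e.c.\ axioms other than LST, for chains of
length $<\mu^+$. Then the directed unions of models of $\mathfrak k$ form
an a.e.c.\ $\mathfrak k^{up}$ with LST number $\mu$, whose restriction to
cardinality $\mu$ is $\mathfrak k$.
\end{fact}

\subsection{Notations}
Put $\kappa=\lambda^+$. The letters $A,B,C,D,Q$ denote models in
$K_\lambda$, called \emph{small}, and $M,N$ denote models in $K_\kappa$.
Embeddings are $\preceq$-embeddings. A \emph{chain}, of models or of maps,
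is increasing and continuous. A \emph{representation} of $M$ is a chain
$\langle M_\alpha:\alpha<\kappa\rangle$ of small models with union $M$.
`Almost all' means all members of some club. $I(\mu,K)$ is the number of
isomorphism types in $K_\mu$.

A set $X$ is \emph{suitable} if $|X|=\lambda$, $\lambda+1\subseteq X$, and
$X$ is an elementary submodel of a large $H(\theta)$, expanded by the
relations under discussion. Then $\delta=X\cap\kappa$ is an ordinal, it
lies in every club of $\kappa$ which belongs to $X$, and
$M\cap X=M_\delta$ for every representation in $X$. If a chain
$\langle M^i:i\le\gamma\rangle$ in $K_\kappa$ belongs to $X$, then
$\langle M^i\cap X:i\in X,\ i\le\gamma\rangle$ is a chain of small models.
We can choose $X$ to contain any $\lambda$ given objects, with
$X\cap\kappa$ in any given stationary set.

\section{Non-forking frames}

\begin{definition}
A \emph{semi-good $\lambda$-frame} $\s$ consists of the following data,
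all invariant under isomorphisms. First, an a.e.c.\ $(K,\preceq)$ with
LST number at most $\lambda$, such that $K_\lambda$ is non-empty and has
amalgamation, joint embedding and no maximal model. Second, sets
$S^{bs}(A)$ of non-algebraic types, called \emph{basic}. Third, a
relation `$p\in S^{bs}(B)$ does not fork over $A$', for $A\preceq B$,
which implies that $p\rest A$ is basic. We write $a\ind AB$ when the type
of $a$ over $B$ does not fork over $A$. The axioms are:
\begin{enumerate}[(a)]
\item Density: if $A\prec B$, some $b\in B$ has a basic type over $A$.
For such $b$ we call $(A,B,b)$ a \emph{basic triple}.
\item Weak stability: $|S^{bs}(A)|\le\lambda^+$.
\item Monotonicity: if $a\ind AB$ and $A\preceq A'\preceq B'\preceq B$,
then $a\ind{A'}B'$.
\item Extension and uniqueness: if $A\preceq B$, each $p\in S^{bs}(A)$
has exactly one extension $p|B\in S^{bs}(B)$ which does not fork over $A$.
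\item Local character: if $\langle A_i:i\le\delta\rangle$ is a chain and
$\delta<\kappa$ is a limit, each $p\in S^{bs}(A_\delta)$ does not fork
over some $A_i$, $i<\delta$.
\item Continuity: for such a chain, if $a\ind{A_0}A_i$ for all
$i<\delta$, then $a\ind{A_0}A_\delta$.
\item Symmetry: if $(A,B,b)$ is basic and $c\ind AB$, then in an extension
of the ambient model there is $C\succeq A$ with $c\in C$ and $b\ind AC$.
\end{enumerate}
The frame is \emph{good} if (b) holds with the bound $\lambda$. It has
\emph{conjugation} if $K_\lambda$ is categorical and, in (d), some
isomorphism from $A$ onto $B$ takes $p$ to $p|B$.
\end{definition}

\begin{hypothesis}
Throughout, $\s$ is a semi-good $\lambda$-frame.
\end{hypothesis}

By (c) and (d), $(p|B)|C=p|C$, so non-forking is transitive. We use this
freely. We write $a\ind AM$ if $a\ind AB$ whenever $A\preceq B\preceq M$.

\begin{proposition}[the exhaustion game]\label{exh}
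Let $A_0\preceq B$. Two players build a chain of small models $A_i$. In
round $i$, player I names $p_i\in S^{bs}(A_i)$, and player II chooses
$A_{i+1}$ and a realization $a_i\in A_{i+1}$ of $p_i$. Player I can
ensure that $B$ embeds over $A_0$ into $A_\gamma$ for some successor
$\gamma<\kappa$.
\end{proposition}

\begin{proof}
Player I keeps a chain of small models $B_i$ and a chain of embeddings
$f_i:A_i\to B_i$, with $B_0=B$ and $f_0=\mathrm{id}$. If $f_i$ is not
onto, he picks $c_i\in B_i$ with a basic type over $f_i[A_i]$ and names
the preimage of that type. After the answer he can choose $B_{i+1}$ and
$f_{i+1}$ with $f_{i+1}(a_i)=c_i$. If this lasted $\kappa$ rounds, then
$B_\delta\cap\bigcup_if_i[A_i]=f_\delta[A_\delta]$ for almost all
$\delta$, which $c_\delta$ refutes. So some $f_i$ is onto and $B$ embeds
into $A_i$. Now play one more round.
\end{proof}

\begin{definition}
$M$ is \emph{saturated} if it realizes all types over its small
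submodels. $K^{sat}$ is the class of such $M$. We write $M\rich N$ if
$M\preceq N$ and, whenever $A\preceq M$, $A\preceq B\preceq N$ and
$p\in S^{bs}(A)$, some element of $M$ realizes $p|B$.
\end{definition}

\begin{proposition}\label{sat}\mbox{}
\begin{enumerate}[(a)]
\item $M$ is saturated iff $M\rich M$. In that case every embedding
$A\to M$ extends to any given $B\succeq A$.
\item $K^{sat}$ has exactly one model up to isomorphism. An isomorphism
between small submodels of saturated models extends to the whole models.
\item If $\langle M^i:i\le\delta\rangle$ is a chain, $\delta<\kappa^+$ is
a limit and $M^i\rich N$ for $i<\delta$, then $M^\delta\rich N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) $M\rich M$ says that $M$ realizes the basic types over its small
submodels. Then player II can answer inside $M$. This gives the extension
of embeddings, and hence saturation. The converse is trivial.

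(b) By weak stability and bookkeeping there is a chain of length $\kappa$
in which every basic type over a member is realized later. By the
extension axiom and (a), its union is saturated. For the rest use (a),
joint embedding and a back and forth argument.

(c) Given $A,B,p$, take a suitable $X\supseteq B$ containing $N$ and the
chain. The type $p|(N\cap X)$ does not fork over $M^\delta\cap X$. By
local character it does not fork over some $M^i\cap X$ with
$i\in X\cap\delta$. So it is realized in $M^i$.
\end{proof}

Fix a saturated model $\mon$, and let $\Aut_A$ be the group of its
automorphisms which fix $A$ pointwise. By the extension axiom, if $b$ has
a basic type over $A$ and $A\preceq C\preceq\mon$, then $b\ind A\sigma C$
for some $\sigma\in\Aut_A$.

\begin{proposition}\label{double}
If $(A,B,b)$ and $(A,C,c)$ are basic triples in $\mon$, then for some
$\sigma\in\Aut_A$ we have $b\ind A\sigma C$ and $\sigma c\ind AB$.
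\end{proposition}

\begin{proof}
We may assume $c\ind AB$. Symmetry gives $C'\ni c$ with $b\ind AC'$. Take
$D\supseteq C\cup C'$ and $\sigma\in\Aut_{C'}$ with $b\ind{C'}\sigma D$.
\end{proof}

\begin{proposition}\label{twoup}
$K_{\lambda^{+2}}\neq\emptyset$.
\end{proposition}

\begin{proof}
It suffices to show that no $M\in K_\kappa$ is maximal. Take a
representation of $M$, an embedding $f:M_0\to\mon$, and $b\in\mon$ with a
basic type over $f[M_0]$. By extension and continuity we can extend $f$
along the representation, keeping $b\ind{f[M_0]}f[M_\alpha]$. Then
$b\notin f[M]$.
\end{proof}

\section{Triples with a unique amalgamation}\label{sec:uq}

Two amalgamations of $B$ and $Q$ over $A$ are \emph{equivalent} if they
embed into one model so that the two induced maps agree on $B$ and on $Q$.
By amalgamation in $K_\lambda$, this is an equivalence relation.

\begin{definition}
Let $A\preceq Q$. A basic triple $(A,B,b)$ is \emph{$Q$-unique} if all
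amalgamations of $B$ and $Q$ over $A$ in which $b\ind AQ$ are equivalent.
It is a \emph{uniqueness triple} if it is $Q$-unique for every $Q$.
A type $p\in S^{bs}(A)$ is \emph{bad}, with \emph{witness} $Q$, if no
triple $(A,B,b)$ realizing $p$ is $Q$-unique.
\end{definition}

An extension of a witness is a witness: by the extension axiom, two
inequivalent amalgamations with $Q$ extend to any $Q'\succeq Q$ without
making the type of $b$ fork.

\begin{definition}\label{muunif}\mbox{}
\begin{enumerate}[(a)]
\item A set $S\subseteq\kappa$ is in $\WD(\kappa)$ if there is
$c:{}^{<\kappa}2\to2$ such that for every $g\in{}^\kappa2$, for some
$f\in{}^\kappa2$, the set $\{\delta\in S:c(f\rest\delta)=g(\delta)\}$ is
not stationary. The ideal is \emph{not $\kappa^+$-saturated} if there are
$\kappa^+$ sets outside it whose pairwise intersections are in it.
\item A set $P\subseteq{}^{\kappa^+}(2^\kappa)$ is \emph{predictable} if
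there is a function $c$ such that for every $\eta\in P$, for some
$f\in{}^{\kappa^+}(2^\kappa)$, we have $\eta(\zeta)=c(f\rest\zeta)$ for
almost all $\zeta<\kappa^+$. The least number of predictable sets which
cover ${}^{\kappa^+}(2^\kappa)$ is $\unif(\kappa^+,2^\kappa)$.
\end{enumerate}
\end{definition}

Clause (b) follows \cite{sh838}; Remark \ref{variant} treats the variant
printed in \cite{js}. Singletons are predictable, so
$\unif(\kappa^+,2^\kappa)\le2^{\kappa^+}$.

\begin{fact}\label{wd}\mbox{}
\begin{enumerate}[(a)]
\item \textup{(\cite{ds}, \cite[\S1]{sh576})} $\WD(\mu^+)$ contains the
non-stationary sets and is closed under diagonal unions. If
$2^\mu<2^{\mu^+}$, then $\mu^+\notin\WD(\mu^+)$.
\item \textup{(\cite{sh922}; needed only in Remark \ref{variant})} If
$\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit_{\mu^+}$ holds.
\end{enumerate}
\end{fact}

Coding structures on $\kappa$ by members of ${}^\kappa2$ turns
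$S\notin\WD(\kappa)$ into the following statement.
\begin{itemize}
\item[$(\Phi_S)$] Fix a vocabulary of size $\le\lambda$. Let
$c(\delta,R)\in\{0,1\}$ depend only on $\delta$ and on the isomorphism
type of the structure $R$. Then there is $g:S\to2$ such that for every
structure $Z$ of size $\kappa$, some suitable $X$, containing $Z$ and any
other given object, satisfies $\delta=X\cap\kappa\in S$ and
$c(\delta,Z\cap X)=g(\delta)$.
\end{itemize}

\begin{theorem}[the first non-structure theorem]\label{ns1}
Suppose that $\s$ has conjugation, $\WD(\kappa)$ is not
$\kappa^+$-saturated, and there is a bad type. Then
$I(\kappa^+,K)\ge\unif(\kappa^+,2^\kappa)$.
\end{theorem}

\discussion{The plan of the proof}
We build a tree of saturated models. Each extension is made along a
representation, and as a rule we amalgamate in one fixed way. Level
$\zeta$ of the tree has its own set $S_\zeta\subseteq\kappa$, on which we
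may break the rule as a weak diamond sequence dictates. A branch which
keeps the rule cannot contain a copy of a model which breaks it.

\begin{proof}
\step{Step a: the sets.}
Take $\kappa^+$ sets which witness non-saturation. From each remove a
diagonal union of its intersections with the earlier ones. They remain
outside $\WD(\kappa)$, and their pairwise intersections become
non-stationary. Index them as $S_{\zeta,i,k}$ for $\zeta<\kappa^+$,
$i<\kappa$, $k<2$. We may assume $S_{\zeta,i,k}\subseteq(i,\kappa)$. Put
$S_\zeta=\bigcup_{i,k}S_{\zeta,i,k}$. By Fodor's lemma,
$S_\zeta\cap S_\epsilon$ is non-stationary for $\zeta\ne\epsilon$, and
after deleting a non-stationary set, the union defining $S_\zeta$ is
disjoint.

\step{Step b: two rules of amalgamation.}
A \emph{list} $q$ is an enumeration, of length $<\kappa$ and possibly with
repetitions, of a small model $[q]$. We write $q\trianglelefteq q'$ if $q$
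is an initial segment of $q'$ and $[q]\preceq[q']$. A \emph{problem}
$(A,B,b,q)$ consists of a basic triple, a well ordering of $B$, and a list
with $A\preceq[q]$. Here $B$ and $[q]$ are regarded as separate extensions
of $A$. A \emph{solution} is a list $q'\trianglerighteq q$ with an
embedding $e:B\to[q']$ over $A$ such that $e(b)\ind A[q]$. Choose two
solutions $F_0,F_1$ of each problem, such that:
\begin{itemize}
\item in $F_0$, if $q(0)$ has a basic type over $A$, then
$q(0)\ind Ae[B]$ (Proposition \ref{double});
\item if $(A,B,b)$ is not $[q]$-unique, then $F_0$ and $F_1$ are
inequivalent amalgamations.
\end{itemize}
Problems have no non-trivial automorphisms, so we can make these choices
commute with isomorphisms. A list $q'$ \emph{obeys} $F_l$ if
$B\preceq[q']$ and $(q',\mathrm{id}_B)$ is a solution isomorphic to $F_l$.

\step{Step c: the tree.}
For $\eta\in{}^{<\kappa^+}({}^\kappa2)$ we choose saturated models
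$M^\eta$ which form a chain along each branch. Each $M^\eta$ gets a well
ordering of type $\kappa$, and $M^\eta_\delta$ denotes its first $\delta$
elements. For almost all $\delta$ we also choose a list $q^\eta_\delta$
with $M^\eta_\delta\preceq[q^\eta_\delta]\preceq M^\eta$. At the root the
choices are arbitrary.

Let $\eta$ have length $\zeta$, and write $M=M^\eta$. Fix a bad type $p$
over a small submodel of $M$. By conjugation, its non-forking extensions
are bad. Let $\langle r_i:i<\kappa\rangle$ enumerate the basic types over
the members of a representation of $M$. For almost all $\delta$ define a
list $s^\eta_\delta$ with $M_\delta\preceq[s^\eta_\delta]\preceq M$ as
follows. If $\delta\notin S_\zeta$, it is $q^\eta_\delta$. If
$\delta\in S_{\zeta,i,k}$, use saturation to arrange that
\[
[s^\eta_\delta]\text{ is a witness for }p|M_\delta,\qquad
s^\eta_\delta(0)\text{ realizes }r_i|M_\delta .
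\]
In Step e we shall obtain from these lists a function $g:S_\zeta\to2$.
For $x\in{}^\kappa2$ let $l_x(\delta)=g(\delta)$ if
$\delta\in\bigcup_iS_{\zeta,i,x(i)}$, and $l_x(\delta)=0$ otherwise. For
$\nu=\eta\cat x$ we choose $M^\nu$, its lists and an element $b^\nu$ such
that, for almost all $\delta$:
\begin{itemize}
\item[$(*)$] $b^\nu$ realizes $p|M_\delta$, and $q^\nu_\delta$ obeys
$F_{l_x(\delta)}$ for $(M_\delta,M^\nu_\delta,b^\nu,s^\eta_\delta)$.
\end{itemize}
To do so, take a club $E$ on which the above is defined, such that
$[s^\eta_\delta]\subseteq M_{\delta'}$ for $\delta<\delta'$ in $E$. Well
order $\mon$ in type $\kappa$. For $\delta\in E$ we build chains of small
models $B_\delta\preceq\mon$ and embeddings
$f_\delta:M_\delta\to B_\delta$, such that one fixed $b\in B_{\min E}$
realizes each $f_\delta(p|M_\delta)$. At limits use continuity. Let
$\delta'$ be the successor of $\delta$ in $E$. Identify $M_\delta$ with
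its image, and embed the solution $F_{l_x(\delta)}$ of
$(M_\delta,B_\delta,b,s^\eta_\delta)$ into $\mon$ over $B_\delta$. This
gives the list $q^\nu_\delta$ and extends $f_\delta$ to $[s^\eta_\delta]$.
Extend it further to $M_{\delta'}$ so that the type of $b$ does not fork.
Let $B_{\delta'}$ include $B_\delta$, this image, and the first $\delta'$
elements of $\mon$. For almost all $\delta$, $B_\delta$ consists of
exactly the first $\delta$ elements of $\mon$. Renaming $\mon$ so that
$\bigcup f_\delta$ becomes the inclusion, we get $M^\nu$ and $(*)$.

Let $\nu$ have limit length $\xi$. Let $M^\nu$ be the union, and fix a
surjection $\pi_\xi:\kappa\to\xi$. If a final segment of
$\langle q^{\nu\rest\epsilon}_\delta:\epsilon\in\pi_\xi[\delta]\rangle$ is
$\trianglelefteq$-increasing and its union lists an extension of
$M^\nu_\delta$, let $q^\nu_\delta$ be this union. Otherwise take any list
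of $M^\nu_\delta$. The next step shows that $M^\nu$ is saturated.

\step{Step d: the columns.}
Let $\eta$ have length $\zeta$, and let $\nu$, of length $\xi$, extend
$\eta\cat y$. Let $X$ be suitable and contain $\zeta$, the family of
Step a, and the construction along $\nu$, with its clubs. Suppose that
$\delta=X\cap\kappa\in S_{\zeta,i,1-y(i)}$. The \emph{column} of $X$ is
the chain of well ordered models $M^{\nu\rest\epsilon}_\delta$, for
$\epsilon\in X\cap[\zeta,\xi]$, together with the elements
$b^{\nu\rest(\epsilon+1)}$ which mark its steps.

We have $l_y(\delta)=0$. For $\epsilon\in X$ other than $\zeta$ we have
$\delta\notin S_\epsilon$, because $S_\zeta\cap S_\epsilon$ is a
non-stationary set in $X$. For limit $\epsilon$ in the column,
$\pi_\epsilon[\delta]=X\cap\epsilon$. So by induction along the column,
$s^\eta_\delta$ followed by the lists $q^{\nu\rest\epsilon}_\delta$
($\epsilon>\zeta$) is a $\trianglelefteq$-chain, and each of its steps
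obeys $F_0$. This has two consequences.
\begin{itemize}
\item[(d1)] $s^\eta_\delta(0)$ realizes $r_i|M^\nu_\delta$, by the choice
of $F_0$ and continuity.
\item[(d2)] The amalgamation of $M^\nu_\delta$ and $[s^\eta_\delta]$ in
$M^\nu$ is equivalent to the one obtained abstractly by starting with
$s^\eta_\delta$, applying $F_0$ along the column and taking unions at
limits.
\end{itemize}
In (d1), $i$ is arbitrary and $X$ can include any small submodel of
$M^\nu$. Hence $M^\eta\rich M^\nu$. If $\xi$ is a limit, Proposition
\ref{sat}(c) gives $M^\nu\rich M^\nu$, so $M^\nu$ is saturated.

\step{Step e: the choice of $g$.}
Fix $\eta$ of length $\zeta$, and let $\delta\in S_\zeta$. Suppose that a
structure $R$ codes a chain of well ordered small models whose steps are
marked as basic triples, and one more basic triple $(A,B,b)$. Here $A$ is
the first model of the chain, and $B$ is a well ordered $\preceq$-submodel
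of the last. Suppose also that $A$ is isomorphic to $M^\eta_\delta$ as a
well ordered model, and identify the two; there is only one way to do so.
Applying $F_0$ along the chain, starting with $s^\eta_\delta$, induces an
amalgamation of $B$ and $[s^\eta_\delta]$. Put $c(\delta,R)=1$ if it is
equivalent to the solution $F_0$ of $(A,B,b,s^\eta_\delta)$. In all other
cases put $c(\delta,R)=0$. Let $g\rest S_{\zeta,i,k}$ be given by
$(\Phi_{S_{\zeta,i,k}})$ for this $c$.

\begin{claim}\label{forbid}
If $x\neq y$ and $\nu$ extends $\eta\cat y$, then there is no embedding
$h:M^{\eta\cat x}\to M^\nu$ over $M^\eta$.
\end{claim}

Suppose that $h$ is one, and let $x(i)\ne y(i)$. Let $Z$ code the chain
from $M^\eta$ to $M^\nu$, with its orderings and marked elements, and the
$h$-images of $M^{\eta\cat x}$, of its ordering and of $b^{\eta\cat x}$.
Take a suitable $X$ containing all these objects and their construction,
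with $\delta=X\cap\kappa\in S_{\zeta,i,x(i)}$ and
$c(\delta,Z\cap X)=g(\delta)$. The map $h$ fixes $[s^\eta_\delta]$, so by
$(*)$ the amalgamation of $h[M^{\eta\cat x}_\delta]$ and $[s^\eta_\delta]$
in $M^\nu$ is equivalent to $F_{g(\delta)}$. By (d2), this is the
amalgamation which $c$ examines. So $g(\delta)=1$ iff $F_{g(\delta)}$ is
equivalent to $F_0$. But $[s^\eta_\delta]$ is a witness for
$p|M^\eta_\delta$, so the latter holds iff $g(\delta)=0$. This proves the
claim.

\step{Step f: counting.}
For a branch $\eta$ of length $\kappa^+$, the union $M^\eta$ is in
$K_{\kappa^+}$. Fix $N^*\in K_{\kappa^+}$. It suffices to show that
$\{\eta:M^\eta\cong N^*\}$ is predictable. Given an isomorphism
$h:M^\eta\to N^*$, let $f(\epsilon)$ code $\eta(\epsilon)$ and
$h\rest M^{\eta\rest\epsilon}$. The latter is a $\kappa$-sequence in
$N^*$, so there are $2^\kappa$ possible values. For limit $\zeta$,
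$f\rest\zeta$ determines $\eta\rest\zeta$ and
$h\rest M^{\eta\rest\zeta}$. By Claim \ref{forbid}, $\eta(\zeta)$ is the
unique $x$ for which this map extends to an embedding of
$M^{(\eta\rest\zeta)\cat x}$ into $N^*$.
\end{proof}

\begin{remark}\label{variant}
The definition of $\unif$ printed in \cite[\S4]{js} has no auxiliary $f$.
It covers by sets $P$ which admit a function $c$ such that each
$\eta\in P$ has $c(\eta\rest\zeta)\ne\eta(\zeta)$ for almost all $\zeta$.
Call this covering number $\mu'$; again $\mu'\le2^{\kappa^+}$. If
$2^\kappa<2^{\kappa^+}$, then Theorem \ref{ns1} holds for $\mu'$ too.

Suppose $2^\kappa>\kappa^+$. Constant functions $c$ show that
$\mu'\le\kappa^{++}\le2^\kappa$. A union of $2^\kappa$ predictable sets is
predictable, as $f(0)$ can name the set. So
$2^\kappa<\unif(\kappa^+,2^\kappa)$ by Fact \ref{wd}(a).

Suppose $2^\kappa=\kappa^+$. Let the models of the tree have ordinals as
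universes, and let $\diamondsuit_{\kappa^+}$ guess, at limit levels
$\zeta$, nodes $\eta\ne\eta'$ and an isomorphism $h:M^\eta\to M^{\eta'}$.
At such a level, choose the ordering, the types, the lists $s_\delta$
($\delta\in S_\zeta$) and $g$ for $\eta'$ by transporting those of $\eta$
along $h$. Fix $x\neq y$. By the proof of Claim \ref{forbid}, $h$ extends
to no embedding of $M^{\eta\cat x}$ into a model above $\eta'\cat y$.
There are $2^{\kappa^+}$ branches which continue every such $\eta$ by $x$
and every such $\eta'$ by $y$, and their models are pairwise
non-isomorphic.
\end{remark}

\section{Non-forking amalgamation}\label{sec:nf}

\begin{hypothesis}\label{nobad}
In Sections \ref{sec:nf}--\ref{sec:frame} there are no bad types.
\end{hypothesis}

We work in $\mon$. The notions of this section apply in any other model by
embedding a large enough small submodel into $\mon$. By Proposition
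\ref{sat}(b), the choice of the embedding does not matter.

\subsection{Towers}

\begin{definition}
A \emph{tower} $T$ \emph{over} $A_0$ is a chain
$\langle A_i:i\le\gamma\rangle$, where $\gamma<\kappa$ is a successor,
with elements $a_i$ such that each $(A_i,A_{i+1},a_i)$ is basic. Put
$\Top T=A_\gamma$. Let $A_0\preceq C$.
\begin{enumerate}[(a)]
\item $T\le T'$ if $T'=\langle A'_i,a_i\rangle$ has the same length and
the same elements $a_i$, and always $A_i\preceq A'_i$ and
$a_i\ind{A_i}A'_i$.
\item $T$ \emph{covers} $C$ if $C\preceq\Top T$.
\item $T$ is \emph{free from} $C$ if there is a tower $T'\ge T$ over $C$.
\item $T$ \emph{determines} $C$ if, whenever $\sigma,\tau\in\Aut_{A_0}$
and $T$ is free from $\sigma C$ and from $\tau C$, there is
$\rho\in\Aut_{\Top T}$ with $\rho\sigma=\tau$ on $C$.
\end{enumerate}
\end{definition}

The relation $\le$ is transitive. By continuity, the levelwise union of a
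$\le$-chain of length $<\kappa$ is an upper bound for it. In (c) we may
enlarge $\Top T'$, and we may shrink $C$ to any submodel above $A_0$.
Property (d) depends only on the isomorphism types of $T$ and of $C$ over
$A_0$.

\begin{proposition}[the rectangle]\label{rect}
If $T,V$ are towers over $A$, there is $\sigma\in\Aut_A$ such that
$\sigma T$ is free from $\Top V$ and $V$ is free from $\Top\sigma T$.
\end{proposition}

\begin{proof}
Let $T=\langle A_i,a_i\rangle$. First we show that for a basic triple
$(A,B,b)$ there is $\tau\in\Aut_A$ such that $T$ is free from $\tau B$ and
$\tau b\ind A\Top T$. Using Proposition \ref{double} and continuity, build
chains of embeddings $f_i:A_i\to\mon$ and of models $B_i\succeq f_i[A_i]$,
with $f_0=\mathrm{id}$, $B_0=B$ and
\[
b\ind Af_i[A_i],\qquad f_{i+1}(a_i)\ind{f_i[A_i]}B_i .
\]
Then let $\tau$ extend the inverse of the last $f_i$.

Now let $V=\langle C_j,c_j\rangle$. Iterating the above gives a
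$\le$-chain of towers $T^j$ with $T^0=T$, and an embedding $g$ of $\Top V$
over $A$, such that $T^j$ is over $g[C_j]$ and
$g(c_j)\ind{g[C_j]}\Top T^j$. The last $T^j$ shows that $T$ is free from
$\Top gV$. The tower $\langle\Top T^j,g(c_j)\rangle$ shows that $gV$ is
free from $\Top T$. Let $\sigma$ extend $g^{-1}$.
\end{proof}

\begin{proposition}\label{det}
Suppose $T=\langle A_i,a_i\rangle\le\langle C_i,a_i\rangle$ and each
$(A_i,A_{i+1},a_i)$ is $C_i$-unique. Then $T$ determines $C_0$.
\end{proposition}

\begin{proof}
Let $\tau\in\Aut_{A_0}$ and $T\le\langle C'_i,a_i\rangle$ with
$C'_0=\tau C_0$. It suffices to find $\rho\in\Aut_{\Top T}$ which agrees
with $\tau$ on $C_0$. We build chains of embeddings $f_i:C_i\to\mon$ and
$g_i:C'_i\to\mon$ which agree on $A_i$, starting with $\tau$ and the
identity. Given $f_i,g_i$, take $D$ including both images and choose
$g_{i+1}$ with $g_{i+1}(a_i)\ind{g_i[C'_i]}D$. Then
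$g_{i+1}(a_i)\ind{f_i[A_i]}f_i[C_i]$. By $C_i$-uniqueness, the
amalgamation $(g_{i+1}\rest A_{i+1},f_i)$ is equivalent to the one inside
$C_{i+1}$. So some embedding $f_{i+1}$ of $C_{i+1}$ extends both maps.
Finally extend the last maps to automorphisms $f,g$ and put
$\rho=g^{-1}f$.
\end{proof}

\begin{proposition}\label{cover}
Let $M\rich N$, $A\preceq M$, $A\preceq B\preceq N$ and $A\preceq C$.
There is a tower over $A$ inside $M$ which covers a copy of $C$ over $A$,
is free from $B$ and determines $B$.
\end{proposition}

\begin{proof}
Play the exhaustion game for $A\preceq C$. Player II answers inside $M$,
and keeps a chain $B_i$ with $B_0=B$ and $A_i\preceq B_i\preceq N$. Given
$p_i$, she realizes $p_i|B_i$ by some $a_i\in M$. As $p_i$ is not bad,
some $B_i$-unique triple realizes it. As $M$ is saturated, she can take
this triple to be $(A_i,A_{i+1},a_i)$ with $A_{i+1}\preceq M$. Now apply
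Proposition \ref{det}.
\end{proof}

Take $M=N=\mon$ and move the tower over $A$. We see that any extension of
$A$ is covered by a tower which determines any other given extension.

\subsection{Independent models}

\begin{definition}\label{defind}
Let $A\preceq B$ and $A\preceq C$. We write $B\ind AC$ if for \emph{every}
tower $T$ over $A$ which covers $B$ there is $\tau\in\Aut_B$ such that $T$
is free from $\tau C$.
\end{definition}

\begin{proposition}\label{crit}
If a tower $V$ over $A$ covers $C$, is free from $B$ and determines $B$,
then $B\ind AC$.
\end{proposition}

\begin{proof}
Let $T$ cover $B$, and take $\sigma$ from Proposition \ref{rect}. Then $V$
is free from both $\sigma B$ and $B$, so $\rho\sigma\in\Aut_B$ for some
$\rho\in\Aut_{\Top V}$. The tower $\rho\sigma T$ is free from $\Top V$,
hence from $C$. Put $\tau=(\rho\sigma)^{-1}$.
\end{proof}

\begin{theorem}[the properties of independence]\label{nf}\mbox{}
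\begin{enumerate}[(a)]
\item Existence: in the situation of Proposition \ref{cover}, there is a
copy $C'\preceq M$ of $C$ over $A$ with $B\ind AC'$.
\item Symmetry: $C\ind AB$ implies $B\ind AC$.
\item Monotonicity: $B\ind AC$ is preserved when $B$ or $C$ is shrunk to a
submodel above $A$.
\item Uniqueness: if $\sigma\in\Aut_A$, $B\ind AC$ and $B\ind A\sigma C$,
then $\sigma$ agrees on $C$ with a member of $\Aut_B$.
\item If $B\ind AC$ and $(A,B,b)$ is basic, then $b\ind AC$.
\item Long transitivity: let $\langle A_i:i\le\gamma\rangle$ and
$\langle B_i:i\le\gamma\rangle$ be chains, with $\gamma<\kappa$ and
$A_i\preceq B_i$. If $B_i\ind{A_i}A_{i+1}$ for all $i<\gamma$, then
$B_0\ind{A_0}A_\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Combine Propositions \ref{cover} and \ref{crit}.

(b) Let $V$ cover $C$ and determine $B$. By definition, $V$ is free from
$\tau B$ for some $\tau\in\Aut_C$. Proposition \ref{crit} gives
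$\tau B\ind AC$. Apply $\tau^{-1}$.

(c) For $C$ this is clear, and for $B$ use (b).

(d) Let $T$ cover $B$ and determine $C$. It is free from $\tau C$ and from
$\tau'\sigma C$ for some $\tau,\tau'\in\Aut_B$. So $\rho\tau=\tau'\sigma$
on $C$ for some $\rho\in\Aut_B$.

(e) Apply the definition to the tower $(A,B,b)$.

(f) Let $T^0$ be a tower over $A_0$ which covers $B_0$. We build a chain
of embeddings $f_i:B_i\to\mon$ with $f_0=\mathrm{id}$, and a $\le$-chain
of towers $T^i$ over $f_i[A_i]$ which cover $f_i[B_i]$. At limits take
unions. At a successor, extend $f_i$ to $B_{i+1}$. As
$B_i\ind{A_i}A_{i+1}$, after composing with an automorphism over
$f_i[B_i]$ we have that $T^i$ is free from $f_{i+1}[A_{i+1}]$. Let
$T^{i+1}$ witness this, with its top enlarged to include
$f_{i+1}[B_{i+1}]$. In the end $T^0$ is free from $f_\gamma[A_\gamma]$,
and $f_\gamma$ extends to a member of $\Aut_{B_0}$.
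\end{proof}

From now on (b) and (c) are used without mention.

\section{A relation on $K_{\lambda^+}$}

\begin{definition}
$M\free N$ if there are representations of $M,N$ such that
$M_\alpha\preceq N_\alpha$ and $N_\alpha\ind{M_\alpha}M_{\alpha+1}$ for
all $\alpha$. We write $B\ind AM$ if $B\ind AC$ whenever
$A\preceq C\preceq M$.
\end{definition}

By long transitivity, such representations satisfy
$N_\alpha\ind{M_\alpha}M$. So $M\free N$ implies that $M\preceq N$ and
\[
N\cap X\ind{M\cap X}M
\]
for every suitable $X$ containing $M,N$. Conversely, suppose that this
holds for all suitable $X$ containing some fixed object. A chain of such
sets then gives representations which show $M\free N$.

\begin{proposition}\label{order}\mbox{}
\begin{enumerate}[(a)]
\item $M\free M$. If $M\preceq M'\preceq N$ and $M\free N$, then
$M\free M'$.
\item If $\langle M^i:i\le\gamma\rangle$ is a chain, $\gamma<\kappa^+$,
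and $M^i\free M^{i+1}$ for $i<\gamma$, then $M^0\free M^\gamma$. In
particular $\free$ is transitive.
\item If $M$ is saturated and $M\free N$, then $M\rich N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The relation $B\ind AA$ always holds. For the second part use
monotonicity.

(b) Let $X$ be suitable and contain the chain. Put $A_i=M^i\cap X$ for
$i\in X$, and let $A_0\preceq B_0\preceq M^0$. Continue $B_0$ to a chain
indexed by these $i$, with $A_i\preceq B_i\preceq M^i$. Then
$B_i\ind{A_i}A_{i+1}$, so $B_0\ind{A_0}A_\gamma$.

(c) Given $A,B,p$, take a suitable $X\supseteq B$ containing $M,N$, and
let $a\in M$ realize $p|(M\cap X)$. By Theorem \ref{nf}(e), $a$ realizes
$p|(N\cap X)$.
\end{proof}

\begin{proposition}[amalgamation with a given beginning]\label{amal}
Let $A\preceq M$ and $D\preceq\mon$. For $l=1,2$ suppose that
$M\free N^l$, $A\preceq B^l\preceq N^l$ and $B^l\ind AM$. Then any
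embeddings $f^l:B^l\to D$ which agree on $A$ extend to embeddings
$f^l:N^l\to\mon$ which agree on $M$, such that $f^l[N^l]\free\mon$ and
$D\ind{f^l[B^l]}f^l[N^l]$.
\end{proposition}

\begin{proof}
Choose representations with $M_0=A$, $N^l_0=B^l$ and
$N^l_\alpha\ind{M_\alpha}M_{\alpha+1}$. We extend the maps along them, and
build a representation $\langle D_\alpha\rangle$ of $\mon$ with $D_0=D$
and $f^l[N^l_\alpha]\preceq D_\alpha$. At a successor, use existence to
extend each $f^l$ so that
\[
f^l[N^l_{\alpha+1}]\ind{f^l[N^l_\alpha]}D_\alpha .
\]
Transitivity gives $f^l[M_{\alpha+1}]\ind{f^l[M_\alpha]}D_\alpha$ for both
$l$. By uniqueness, after composing $f^2$ with a member of
$\Aut_{D_\alpha}$, the two maps agree on $M_{\alpha+1}$. Let
$D_{\alpha+1}$ include $D_\alpha$, both images and the $\alpha$-th element
of $\mon$. The displayed relations give the last two assertions.
\end{proof}

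The case $N^l=M$, $B^l=A$ gives:

\begin{corollary}\label{ext}
If $A\preceq M$ and $A\preceq C$, there are a saturated $N$ with
$M\free N$ and a copy $C'\preceq N$ of $C$ over $A$ with $C'\ind AM$.
\end{corollary}

\section{Smoothness and non-structure}

\discussion{Discussion}
The relation $\free$ has amalgamation and unions of chains, while $\rich$
is smooth by Proposition \ref{sat}(c). We show that if there are few
models in $\kappa^+$, the two relations coincide on $K^{sat}$.

\begin{definition}
$N$ is \emph{wide over} $M$ if $M\free N$ and, whenever $A\preceq M$ and
$A\preceq C$, there is a copy $C'\preceq N$ of $C$ over $A$ with
$C'\ind AM$.
\end{definition}

\begin{proposition}\label{wide}
Every $M$ has a wide extension, and such an extension is proper.
\end{proposition}

\begin{proof}
Fix a representation of $M$. Each $M_\alpha$ has $\kappa$ small extensions
such that every small extension embeds over $M_\alpha$ into one of them:
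represent a saturated extension of $M_\alpha$. Apply Corollary \ref{ext}
to all of these in turn, taking unions at limits. By Proposition
\ref{order}(b) we get $N$ as required for $A$ of the form $M_\alpha$.
Given any $A$ and $C$, take $M_\alpha\succeq A$ and an amalgam $D$ in
which $C\ind AM_\alpha$. Embed $D$ into $N$ over $M_\alpha$ with
$D\ind{M_\alpha}M$, and use transitivity. Properness follows from Theorem
\ref{nf}(e).
\end{proof}

\begin{proposition}\label{transfer}
Let $\langle M^i:i\le\kappa\rangle$ be a chain with each $M^{i+1}$ wide
over $M^i$, and let $M\rich N$. Then there is an isomorphism
$f:M^\kappa\to M$ such that $f[M^j]\free N$ for all $j<\kappa$.
\end{proposition}

\begin{proof}
Enumerate each of $M^\kappa,M,N$ in type $\kappa$. For $\alpha<\kappa$ we
build a chain of suitable sets $X_\alpha$ containing the given chain, a
chain of embeddings $f_\alpha$ of $A_\alpha=M^\kappa\cap X_\alpha$ into
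$M$, and a chain of small models $B_\alpha$ with
$f_\alpha[A_\alpha]\preceq B_\alpha\preceq N$. We can start because $M$ is
saturated.

At stage $\alpha$ put $i=X_\alpha\cap\kappa$, so $A_\alpha\preceq M^i$.
Let $C\preceq M$ include $f_\alpha[A_\alpha]$ and the $\alpha$-th element
of $M$. Let $B\preceq N$ include $B_\alpha\cup C$ and the $\alpha$-th
element of $N$. By wideness, extend $f_\alpha^{-1}$ to $e:C\to M^{i+1}$
with $e[C]\ind{A_\alpha}M^i$. Let $X_{\alpha+1}$ include
$X_\alpha\cup e[C]\cup\{i\}$ and the $\alpha$-th element of $M^\kappa$. By
Theorem \ref{nf}(a), extend $e^{-1}$ to an embedding
$f_{\alpha+1}:A_{\alpha+1}\to M$ whose image is independent from $B$ over
$C$. Let $B_{\alpha+1}$ include this image and $B$.

The union $f$ is an isomorphism onto $M$, and the $B_\alpha$ represent
$N$. In the notation of stage $\alpha$, for $j<i$ we have
\begin{gather*}
f[M^j\cap X_{\alpha+1}]\ind{f[M^j\cap X_\alpha]}f[A_\alpha],\\
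f[M^i\cap X_{\alpha+1}]\ind{f[A_\alpha]}C,\qquad
f[A_{\alpha+1}]\ind CB .
\end{gather*}
The first holds because $M^j\free M^\kappa$, and the others by
construction. Transitivity gives
$f[M^j\cap X_{\alpha+1}]\ind{f[M^j\cap X_\alpha]}B_\alpha$. For each $j$
this holds for all large $\alpha$, so $f[M^j]\free N$.
\end{proof}

\begin{theorem}[the second non-structure theorem]\label{ns2}
If there are $M\rich N$ for which $M\free N$ fails, then
$I(\kappa^+,K)=2^{\kappa^+}$.
\end{theorem}

\begin{proof}
Let $S\subseteq\kappa^+$ be a set of ordinals of cofinality $\kappa$. We
build a chain $\langle M^\xi:\xi<\kappa^+\rangle$ in $K_\kappa$ such that
for $\zeta<\xi$,
\[
M^\zeta\free M^\xi\iff\zeta\notin S .
\]
By Proposition \ref{order}(a), for $\zeta\in S$ it is enough to check
$\xi=\zeta+1$. Each limit $\xi<\kappa^+$ has a club of order type
$\operatorname{cf}(\xi)$ which misses $S$, so at limits Proposition
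\ref{order}(b) applies. For $\xi\notin S$ let $M^{\xi+1}$ be wide over
$M^\xi$. For $\xi\in S$ apply Proposition \ref{transfer} along such a
club. It gives $M^{\xi+1}$ such that $(M^{\xi+1},M^\xi)\cong(N,M)$ and
$M^\zeta\free M^{\xi+1}$ for $\zeta$ in the club. By transitivity the
latter holds for all $\zeta\in\xi\setminus S$.

The union has cardinality $\kappa^+$. An isomorphism between two such
unions matches the two chains on a club, and on that club the two sets $S$
agree. There are $2^{\kappa^+}$ choices of $S$ which are pairwise distinct
modulo clubs.
\end{proof}

\begin{corollary}\label{aec}
If $I(\kappa^+,K)<2^{\kappa^+}$, then $(K^{sat},\free)$ is a categorical
a.e.c.\ in $\kappa$ with amalgamation and with no maximal model.
\end{corollary}

\begin{proof}
By Proposition \ref{order}, $\free$ is a coherent partial order. By
Theorem \ref{ns2} it equals $\rich$ on $K^{sat}$. The union $M$ of a
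$\free$-chain in $K^{sat}$ is a $\free$-extension, hence a
$\rich$-extension, of each member. So $M\rich M$ by Proposition
\ref{sat}(c), and $M$ is saturated. The same proposition gives smoothness.
The rest follows from Propositions \ref{sat}(b) and \ref{amal} and
Corollary \ref{ext}.
\end{proof}

The next corollary serves only to identify our relations with those of
\cite[\S\S5,6]{js}. In our language, their $NF(A,B,C,D)$ says that, once
$D$ is embedded in $\mon$, some tower of uniqueness triples over $A$
covers $B$ and is free from $C$. (They allow all lengths $<\kappa$. When
uniqueness triples exist, one can add a step.) Their $\preceq^{NF}$ is
defined from $NF$ as $\free$ is defined from independence.

\begin{corollary}\label{same}
Suppose that $\s$ has conjugation and $I(\kappa^+,K)<2^{\kappa^+}$. Then
every basic type is realized by a uniqueness triple, $NF(A,B,C,D)$ is
equivalent to $B\ind AC$ in $D$, and $\preceq^{NF}$ equals $\free$.
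\end{corollary}

\begin{proof}
Suppose that no uniqueness triple realizes $p\in S^{bs}(A_0)$. By
conjugation the same holds for its non-forking extensions. We build a
representation $\langle B_\alpha\rangle$ of $\mon$ and a chain
$A_\alpha\preceq B_\alpha$, such that a fixed $b\in B_0$ realizes each
$p|A_\alpha$. For limit $\alpha$, $(A_\alpha,B_\alpha,b)$ is not a
uniqueness triple. So by Theorem \ref{nf}(d) we can choose $A_{\alpha+1}$
with $b\ind{A_\alpha}A_{\alpha+1}$ but without
$B_\alpha\ind{A_\alpha}A_{\alpha+1}$. For other $\alpha$, choose
$A_{\alpha+1}\ind{A_\alpha}B_\alpha$ which realizes $r|A_\alpha$, and so
$r|B_\alpha$, for a type $r$ given by bookkeeping. We let each
$r\in\bigcup_\beta S^{bs}(A_\beta)$ occur unboundedly often. Then
$M=\bigcup A_\alpha$ satisfies $M\rich\mon$, and the limit stages prevent
$M\free\mon$. This contradicts Theorem \ref{ns2}.

By Propositions \ref{det} and \ref{crit}, $NF$ implies independence.
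Conversely, run the proof of Proposition \ref{cover} with uniqueness
triples. It shows that $B$ and $C$ have some $NF$ amalgamation over $A$.
By Theorem \ref{nf}(d), every independent amalgamation is equivalent to
this one.
\end{proof}

\section{The successor frame}\label{sec:frame}

\begin{hypothesis}
In addition to Hypothesis \ref{nobad}, $I(\kappa^+,K)<2^{\kappa^+}$.
\end{hypothesis}

\begin{definition}[{\cite[\S10]{js}}]
The a.e.c.\ of $\s^+$ is $(K^{sat},\free)^{up}$, and types over saturated
models are computed in it. Let $M\free M'\free N$ be saturated and
$a\in N$. The type of $a$ over $M'$ does not fork over $M$ if $a\ind AM'$
for some $A\preceq M$. It is basic if it does not fork over $M'$.
\end{definition}

This depends only on the type, because a $\free$-amalgamation is a
$\preceq$-amalgamation.

\begin{proposition}\label{types}
Let $A\preceq M\in K^{sat}$ and $r\in S^{bs}(A)$. There is exactly one
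type $r|M$ over $M$ whose realizations $a$ realize $r$ and satisfy
$a\ind AM$.
\end{proposition}

\begin{proof}
Existence follows from Corollary \ref{ext} and Theorem \ref{nf}(e). For
$l=1,2$ let $a^l\in N^l$ be such elements, where $M\free N^l$. Take a
suitable $X$ containing all these objects. Then $a^1$ and $a^2$ both
realize $r|(M\cap X)$. So some amalgamation of $N^1\cap X$ and $N^2\cap X$
over $M\cap X$ identifies them. Extend it by Proposition \ref{amal}.
\end{proof}

\begin{theorem}\label{good}
$\s^+$ is a good $\lambda^+$-frame with conjugation.
\end{theorem}

\begin{proof}
The axioms on the class hold by Corollary \ref{aec} and Fact \ref{up}.
The basic types over $M$ are the types $r|M$. For $M\free N$, those over
$N$ which do not fork over $M$ are the types $r|N$ with the domain of $r$
in $M$. Also $(r|N)\rest M=r|M$, and replacing $r$ by a non-forking
extension inside $M$ changes neither type. This gives monotonicity,
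extension and uniqueness. We can take the domain of $r$ in a fixed
representation of $M$, so there are at most $\kappa$ basic types over $M$.
An isomorphism from $M$ onto $N$ over the domain of $r$ takes $r|M$ to
$r|N$, which proves conjugation.

\step{Density.}
If $M\free N$ and $M\ne N$, then $M\cap X\neq N\cap X$ for some suitable
$X$ containing $M,N$. Pick $a\in N\cap X$ with a basic type over
$M\cap X$. By Theorem \ref{nf}(e), $a\ind{M\cap X}M$.

\step{Local character and continuity.}
Let $\langle M^i:i\le\delta\rangle$ be a $\free$-chain in $K^{sat}$, where
$\delta<\kappa^+$ is a limit. Below, $X$ is suitable and contains the
chain and the domain of $r$. If $a$ realizes $r|M^\delta$, local character
in $\s$ gives $i\in X\cap\delta$ with $a\ind{M^i\cap X}M^\delta\cap X$.
Hence $a\ind{M^i\cap X}M^\delta$. Next suppose that for each $i<\delta$
the type of $a$ over $M^i$ does not fork over $M^0$. By uniqueness these
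types are $r|M^i$ for a single $r$ with domain in $M^0$. By continuity in
$\s$, $a$ realizes $r|(M^\delta\cap X)$ for every $X$. So it realizes
$r|M^\delta$.

\step{Symmetry.}
Let $M^0\free M^1\free M^3$ be saturated. Suppose that $a_1\in M^1$ has a
basic type over $M^0$ and that $a_2\in M^3$ realizes $r|M^1$, with the
domain of $r$ in $M^0$. Take a suitable $X$ containing all these objects,
and put $A=M^0\cap X$ and $B=M^1\cap X$. Then $(A,B,a_1)$ is basic,
$B\ind AM^0$, and we may assume $r\in S^{bs}(A)$. Corollary \ref{ext}
gives a saturated $M^2$ with $M^0\free M^2$, and $C\preceq M^2$ with
$C\ind AM^0$, such that some $c\in C$ realizes $r$.

Amalgamate $M^1$ and $M^2$ over $M^0$ by Proposition \ref{amal}, beginning
with an amalgam $D$ in which $B\ind AC$. Replacing $M^2$ by a copy, we get
a saturated $N$ with $M^1,M^2\free N$, $D\ind BM^1$ and $D\ind CM^2$.
Theorem \ref{nf}(e) gives $c\ind AB$ and then $c\ind BM^1$, so $c$
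realizes $r|M^1$. In the same way $a_1\ind AM^2$. As $c$ and $a_2$ have
the same type over $M^1$, some $\free$-embedding over $M^1$ of $N$ into a
$\free$-extension of $M^3$ takes $c$ to $a_2$. The image of $M^2$ is the
model required by symmetry.
\end{proof}

\section{Conclusions}

\begin{theorem}[{Jarden and Shelah, \cite[Theorem 11.1]{js}}]\label{main}
Suppose:
\begin{enumerate}
\item $\s$ is a semi-good $\lambda$-frame with conjugation on
$(K,\preceq)$.
\item $I(\lambda^{+2},K)<\unif(\lambda^{+2},2^{\lambda^+})$.
\item $2^\lambda<2^{\lambda^+}<2^{\lambda^{+2}}$, and $\WD(\lambda^+)$ is
not $\lambda^{+2}$-saturated.
\end{enumerate}
Then:
\begin{enumerate}[(a)]
\item $\s^+$ is a good $\lambda^+$-frame on
$(K^{sat},\preceq^{NF}\rest K^{sat})^{up}$. Here
$K^{sat}\subseteq K_{\lambda^+}$, and $\preceq^{NF}$ implies $\preceq$.
\item $\s^+$ has conjugation.
\item $K$ has models of cardinalities $\lambda^{+2}$ and $\lambda^{+3}$.
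\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{ns1} (or Remark \ref{variant}, for the other definition of
$\unif$) there are no bad types. By (2),
$I(\lambda^{+2},K)<2^{\lambda^{+2}}$. So Theorem \ref{good} and Corollary
\ref{same} give (a) and (b). For (c), apply Proposition \ref{twoup} to
$\s$ and to $\s^+$. The models of $\s^+$ are $\preceq$-directed unions of
members of $K$, so they belong to $K$.
\end{proof}

The models of $\s^+$ form a subclass of $K$, so the theorem can be
iterated.

\begin{corollary}
Assume \textup{(1)}, and assume \textup{(2)} and \textup{(3)} with
$\lambda^{+m}$ in place of $\lambda$ for every $m<n$. Then a subclass of
$K$ carries a semi-good $\lambda^{+n}$-frame with conjugation, which is
good if $n>0$, and $K_{\lambda^{+(n+2)}}\neq\emptyset$.
\end{corollary}

\section{Comparison to earlier work}\label{sec:comp}

The closest work is \cite{js}, which adapts \cite{sh600} and depends on
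\cite{sh838}. The later shortcuts known to us assume more about
$K_{\lambda^+}$. Vasey \cite{v1}, following Shelah, and Brodsky and Jarden
\cite{bj} obtain uniqueness triples from amalgamation and stability in
$\lambda^+$. The frame transfers of Jarden \cite{j} and of Boney and Vasey
\cite{bv} assume tameness and amalgamation in $\lambda^+$. None of this is
assumed in Theorem \ref{main}. Our proof departs from \cite{js} at three
points.

First, \cite[\S4]{js} sets up nice construction frames and the weak coding
property, and then quotes the non-structure theorem of \cite{sh838}.
Theorem \ref{ns1} replaces all of this. The ideas of fixing a choice of
amalgamations, and of giving each level its own weak diamond set, are
Shelah's \cite{sh576,sh838}. What keeps our argument short is that one
witness $[s^\eta_\delta]$ serves all triples at once, so it can be chosen
before any successor of $\eta$ is built. Uniqueness triples themselves
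appear only as a by-product, in Corollary \ref{same}.

Second, \cite[\S5]{js} defines $NF$ by the existence of a decomposition
into uniqueness triples. It then has to compare decompositions over
different models, and long transitivity takes four cases. Definition
\ref{defind} quantifies over all towers. These are closed under extensions
and unions, so long transitivity becomes one induction. The exhaustion
argument, the rectangle, and the use of a rectangle to get uniqueness and
symmetry are from \cite{sh600,js}. The language of towers is borrowed from
the theory of limit models, see \cite{gvv}. A derivation of uniqueness
triples from an independence relation on models appears in \cite{v1}.

Third, \cite[\S\S7--9]{js} obtains amalgamation, locality and smoothness
through a relation $\prec^+$, a game which produces it, and a uniqueness
theorem for $\prec^+$-extensions. We use none of these. Amalgamation,
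locality and symmetry come from Proposition \ref{amal}. For smoothness we
need only the existence of wide extensions and one back and forth
argument. The relation $\rich$ and the coding of a stationary set in
Theorem \ref{ns2} are from \cite[\S8]{sh600} and \cite[\S\S8,9]{js}; see
also the decent frames of \cite{v2}.

\begin{thebibliography}{99}

\bibitem{bv} W. Boney and S. Vasey, \emph{Tameness and frames revisited},
J. Symb. Log. 82 (2017).

\bibitem{bj} A. M. Brodsky and A. Jarden, \emph{Density of uniqueness
triples from the diamond axiom}, arXiv:1804.10952.

\bibitem{ds} K. Devlin and S. Shelah, \emph{A weak version of
$\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J.
Math. 29 (1978), 239--247.

\bibitem{gvv} R. Grossberg, M. VanDieren and A. Villaveces,
\emph{Uniqueness of limit models in classes with amalgamation},
arXiv:1507.02118.

\bibitem{j} A. Jarden, \emph{Tameness, uniqueness triples and
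amalgamation}, Ann. Pure Appl. Logic 167 (2016); arXiv:1408.3383.

\bibitem{js} A. Jarden and S. Shelah, \emph{Good frames with a weak
stability}, arXiv:0901.0852, whose numbering we use. Published as
\emph{Non-forking frames in abstract elementary classes}, Ann. Pure Appl.
Logic 164 (2013), 135--191.

\bibitem{sh576} S. Shelah, \emph{Categoricity of an abstract elementary
class in two successive cardinals}, Israel J. Math. 126 (2001), 29--128.

\bibitem{sh600} S. Shelah, \emph{Categoricity in abstract elementary
classes: going up inductively}, Chapter II of \emph{Classification Theory
for Abstract Elementary Classes}, College Publications, 2009.

\bibitem{sh838} S. Shelah, \emph{Non-structure in $\lambda^{++}$ using
instances of WGCH}, Chapter VII of \emph{Classification Theory for
Abstract Elementary Classes}, vol.~2, College Publications, 2009;
arXiv:0808.3020.

\bibitem{sh922} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138
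(2010), 2151--2161.

\bibitem{v1} S. Vasey, \emph{Building independence relations in abstract
elementary classes}, Ann. Pure Appl. Logic 167 (2016); arXiv:1503.01366.

\bibitem{v2} S. Vasey, \emph{Tameness from two successive good frames},
arXiv:1707.09008.

\end{thebibliography}
\end{document}
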